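\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Setting}[Theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\bth}{\boldsymbol{\theta}}

\begin{document}

\title{Pfister bounds over power series fields}
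\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the rational functions that take only integral values on a power series field
$k=\kappa((t))$ can be described by one identity whose shape depends only on the number of variables.
For $\kappa=\R$ this holds in every dimension, and we also obtain a solution of Hilbert's
17th problem over $\R((t))$ with a bounded number of terms.
For finite $\kappa$ it holds in dimension one, because every curve without rational points
maps to one explicit threefold without rational points.
For $\kappa=\C$ it fails already in one variable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bounds in Hilbert's 17th problem}

By Artin's theorem, a rational function in $n$ variables that is nonnegative on $\R^n$
is a sum of squares, and Pfister \cite{Pfister} showed that $2^n$ squares suffice.
A condition on all real points is thereby expressed by a single equation over the function field,
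which does not depend on the degree of the function.
The prototype is Witt's theorem \cite{Witt} that a real curve without real points
maps to the conic $X^2+Y^2+Z^2=0$.

Over a valued field, the role of the nonnegative functions is played by the
{\em integral definite} functions, those whose values lie in the valuation ring.
Kochen \cite{Kochen} described them over $\Q_p$ by expressions of unbounded length, see also \cite{PR}.
Anscombe, Dittmann and Fehm \cite{ADF} measured this length by the $p$-Pythagoras number,
related its finiteness to diophantine definitions of holomorphy rings,
and bounded it on number fields.
For fields that satisfy a local-global principle for all varieties,
diophantine definitions of holomorphy rings were given by Fehm \cite{Fehm}.

\subsection{Power series fields}

We study the analogue of Pfister's theorem in equal characteristic.
Let $k=\kappa((t))$ and $\mcO=\kappa[[t]]$.
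For a function field $F$ over $k$ let $H(F)$ be the ring of integral definite functions
(Definition \ref{def:definite}).
A {\em certificate} is an affine $k$-scheme $W$ of finite type together with a regular function
$\pi$ on $W$ such that $\pi(W(k))\subseteq\mcO$.
In other words, it is an existential formula that in $k$ is satisfied only by elements of $\mcO$.
Every identity of fixed shape that makes the integrality of a function evident is a certificate,
and one always has $\pi(W(F))\subseteq H(F)$.
We say that $k$ has a {\em Pfister bound in dimension $n$} if there is one certificate with
\[
 \pi(W(F))=H(F)
\]
for all function fields $F$ of dimension at most $n$ over $k$.

Over $\R((t))$ the same question arises for positivity.
The polynomial $(x^2-t)(x^2-4t)$ is positive on $\R((t))$ but not on its real closure with $t>0$,
so the theorems of Artin and Pfister do not apply to it.
Real algebraic geometry over this field was developed by Becker and Jacob \cite{BJ},
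and a Positivstellensatz was proven by Farr\'e \cite{Farre}.
We know of no earlier bound on the length of such descriptions, nor of an obstruction to one,
over any of the fields $\R((t))$, $\F_q((t))$ and $\C((t))$.

\subsection{Results}

The three residue fields behave differently. Let
\begin{equation}\label{eq:T}
 \gamma(\theta)=\frac{\theta^2}{\theta^4+t^2}
 \quad\mbox{and}\quad
 T(\theta_1,\dots,\theta_N)=t^2\bigl(\gamma(\theta_1)+\dots+\gamma(\theta_N)\bigr)^6 .
\end{equation}

\begin{Theorem}\label{thm1}
Let $\kappa$ be real closed and order $k$ by $t>0$.
Let $F$ be a function field of dimension at most $n$ over $k$, let $N=2^{n+1}$, and let $f\in F$.
\begin{enumerate}
\item $f$ is integral definite if and only if there are $\bth,\mathbf{z}\in F^N$ with
\[
 t^2f^4\,(1-T(\bth))+z_1^2+\dots+z_N^2=1 .
\]
\item $f$ is positive semidefinite if and only if there are $\bth\in F^N$ and
sums $\sigma_0,\dots,\sigma_3$ of $N$ squares in $F$ with
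\[
 f=\sigma_0+t\sigma_1+(1-T(\bth))(\sigma_2+t\sigma_3).
\]
\end{enumerate}
In particular, $k$ has a Pfister bound in every dimension.
\end{Theorem}

Here it is understood that $T(\bth)$ is defined.
No certificate works for all $n$ at once (Proposition \ref{prop:alln}).

Over local fields the literal analogue of Witt's theorem is false:
for instance, a $p$-adic curve maps to the anisotropic conic only if its index is even \cite{Lichtenbaum}.
We replace the conic by a family of conics.
For $\kappa=\F_q$ choose $a,b\in\F_q$ such that $X^2+aX+b$ is irreducible, and let
\begin{equation}\label{eq:u}
 \wp(\theta)=\theta^q-\theta
 \quad\mbox{and}\quad
 u(\theta)=\frac{1}{t^3}\left(\frac{\wp(\theta)}{\wp(\theta)^2-1}\right)^5 .
\end{equation}
Let $V_q\subseteq\A^2\times\PP^2$ be the threefold given by $\wp(\theta_1)^2\neq1$, $\wp(\theta_2)^2\neq1$ and
\begin{equation}\label{eq:conic}
 Y_0^2+aY_0Y_1+bY_1^2+tY_2^2+Y_0\bigl(u(\theta_1)Y_1+u(\theta_2)Y_2\bigr)=0 .
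\end{equation}

\begin{Theorem}\label{thm2}
Let $k=\F_q((t))$.
The variety $V_q$ has no $k$-rational point.
It has a point over every proper finite extension of $k$, and over the function field
of every regular projective $k$-curve without $k$-rational points.
Consequently, $k$ has a Pfister bound in dimension one.
\end{Theorem}

For algebraically closed residue fields the size of a certificate must grow at least linearly with the degree.

\begin{Theorem}\label{thm3}
Let $\kappa$ be algebraically closed of characteristic zero.
For every countable subfield $k_0\subseteq k$ and every $j\geq2$
there is an integral definite $f\in k(x)$ of degree at most $4j$
such that $f\notin\pi(W(k(x)))$ for all certificates $(W,\pi)$
that are defined over $k_0$ and satisfy $\dim W<2j$.
\end{Theorem}

Since every certificate is defined over a countable field, we obtain:

\begin{Corollary}\label{cor1}
No certificate defines the ring of integral definite functions in $\C((t))(x)$.
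Thus $\C((t))$ has no Pfister bound in any dimension $n\geq1$.
\end{Corollary}

This decides the question in all positive dimensions for $\R((t))$ and $\C((t))$,
and in dimension one for $\F_q((t))$.
We do not decide whether $\F_q((t))$ has a Pfister bound in dimension $n\geq2$.

\section{Preliminaries and Notation}

\subsection{Notation}
Throughout, $k=\kappa((t))$ carries the $t$-adic valuation $v$ with valuation ring $\mcO$.
A {\bf function field} over $k$ is a finitely generated extension $F$ of $k$,
and its {\bf dimension} is its transcendence degree.
A {\bf model} of $F$ is a separated integral $k$-scheme of finite type with function field $F$.
By the implicit function theorem, the $k$-points of a model are Zariski dense
as soon as one of them is smooth.

\subsection{Valued Fields}
We need the following form of the Ax--Kochen--Ershov principle, see \cite{Kuhlmann}.
If a Henselian valued field of residue characteristic zero is contained in a second valued field,
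and both its residue field and its ordered value group are existentially closed in those of the larger field,
then it is existentially closed in the larger valued field.
A real closed field is existentially closed in every formally real extension,
and $\Z$ is existentially closed in every ordered abelian group whose least positive element is $1$.
This gives:

\begin{Lemma}\label{lem:AKE}
Let $\kappa$ be real closed and let $(L,w)$ be an extension of $(k,v)$.
If the residue field of $w$ is formally real and $w(t)$ is the least positive value,
then $(k,v)$ is existentially closed in $(L,w)$.
\end{Lemma}

\subsection{Sums of Squares}\label{sec:sos}
Let $F$ be a field of characteristic zero.
Its orderings form a compact space, in which the sets $\{a>0\}$, $a\in F^\times$,
are open and closed and form a subbasis.
An element of $F$ lies in the preordering generated by $a_1,\dots,a_r$ if and only if
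it is nonnegative at every ordering at which $a_1,\dots,a_r$ are nonnegative.
If $F(\sqrt{-1})$ is a $C_m$-field, then by Pfister's theorem every sum of squares in $F$
is a sum of $2^m$ squares. For these facts see \cite[Chapters VIII and XI]{Lam}.
If $\kappa$ is real closed, then $k(\sqrt{-1})$ is a $C_1$-field \cite{Lang}.
Hence, in a function field of dimension at most $n$ over $k$,
every sum of squares is a sum of $2^{n+1}$ squares.

\subsection{Arithmetic Surfaces}
Let $\kappa$ be finite and let $F$ be a function field of dimension one over $k$.
By Lipman's theorem \cite{Lipman} there is a regular integral scheme $\mcC$,
flat and projective over $\mcO$, with function field $F$.
We use the following local-global principle.

\begin{Lemma}\label{lem:LGP}
A smooth conic over $F$ that has a point over the completion $\hat{F}_D$
for every prime divisor $D$ of $\mcC$ has an $F$-rational point.
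\end{Lemma}

\begin{proof}
The class of the conic in $\Br(F)$ vanishes in each $\Br(\hat{F}_D)$, so it lies in each $\Br(\mcO_{\mcC,D})$.
Since $\mcC$ is regular of dimension two, the intersection of these groups is $\Br(\mcC)$.
Since $\kappa$ is finite, $\Br(\mcC)=0$.
The last two statements are theorems of Grothendieck \cite{Grothendieck}, and they hold also for the torsion
divisible by the characteristic; see \cite[Sections 3.7 and 10.3]{CTS}.
\end{proof}

\subsection{Rationally Connected Varieties}\label{sec:RC}
Here all fields have characteristic zero.
The terms rationally connected and uniruled refer to the variety over an algebraic closure,
and a point is not uniruled.
\begin{enumerate}
\item[(R1)] Every geometrically integral variety has a smooth projective birational model $Z$
with a morphism $Z\to Z_0$ onto a smooth projective variety that is not uniruled,
such that the generic fibre is rationally connected, \cite[IV.5]{Kollar96}, \cite{GHS}.
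\item[(R2)] If $\kappa$ is algebraically closed, then every smooth projective rationally connected variety
over $\kappa((t))$ has a rational point, \cite{GHS}, \cite[Th\'eor\`eme 7.5]{CT}.
\item[(R3)] A smooth projective variety that is covered by a family of curves
of negative degree with respect to the canonical class is uniruled, \cite{MM}.
\end{enumerate}

\section{Certificates}

\noindent
We first reformulate the existence of a Pfister bound as a statement in the style of Witt's theorem.
In this section $\kappa$ is arbitrary.

\begin{Definition}\label{def:definite}
A function field $F$ over $k$ is {\bf pointless} if it has a model $X$ with $X(k)=\emptyset$.
An element $f\in F$ is {\bf integral definite} if it is regular on some model $X$
with $f(X(k))\subseteq\mcO$.
These elements form a ring $H(F)$.
If $\kappa$ is real closed, then $f$ is {\bf positive semidefinite}
if it is regular on some model $X$ with $f(x)\geq0$ for all $x\in X(k)$.
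\end{Definition}

\begin{Remark}
Let $X$ be any smooth model.
The $k$-points of a dense open subset of $X$ are $t$-adically dense in $X(k)$.
By continuity, an integral definite resp.~positive semidefinite function therefore has
integral resp.~nonnegative values at all $k$-points of $X$ at which it is regular.
So for $F=k(x_1,\dots,x_n)$ both terms have their usual meaning.
If $F$ is pointless, then $H(F)=F$.
\end{Remark}

\begin{Lemma}\label{lem:sound}
If $(W,\pi)$ is a certificate, then $\pi(W(F))\subseteq H(F)$ for every function field $F$ over $k$.
\end{Lemma}

\begin{proof}
An $F$-point of $W$ extends to a morphism $X\to W$ on some model $X$,
and this morphism maps $X(k)$ to $W(k)$.
\end{proof}

\begin{Proposition}\label{prop:equiv}
The following statements are equivalent:
\begin{enumerate}
\item $k$ has a Pfister bound in dimension $n$.
\item There is a $k$-scheme $V$ of finite type such that $V(k)=\emptyset$ and
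$V(F)\neq\emptyset$ for every pointless function field $F$ of dimension at most $n$.
\end{enumerate}
\end{Proposition}

\begin{proof}
$(1)\Rightarrow(2)$: Take $V=\pi^{-1}(t^{-1})$.

$(2)\Rightarrow(1)$:
Replacing $V$ by the disjoint union of the members of a finite affine cover, we may assume that $V$ is affine.
Choose a prime number $\ell\neq\operatorname{char}(k)$ and let $g(c)=t+t^\ell c^\ell$.
If $c\in\mcO$, then $v(g(c))=1$, so $g(c)$ is not an $\ell$-th power in $k$.
If $c\in k\smallsetminus\mcO$, then $g(c)=(tc)^\ell(1+t^{1-\ell}c^{-\ell})$
is a nonzero $\ell$-th power by Hensel's lemma.

Let $W_1$ be the affine scheme whose points over a $k$-algebra $A$ are the pairs $(c,\xi)$ with $c\in A$ and
\[
 \xi\in V\bigl(A[Y]/(Y^\ell-g(c))\bigr).
\]
Its equations are obtained by expanding those of $V$ in the basis $1,Y,\dots,Y^{\ell-1}$.
Let $W_2\subseteq\A^1$ be given by $g(c)=0$, let $W$ be the disjoint union of $W_1$ and $W_2$, and let $\pi=c$.
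Then $W_2(k)=\emptyset$.
If $(c,\xi)\in W_1(k)$ and $c\notin\mcO$, then a root of $Y^\ell-g(c)$ in $k$
turns $\xi$ into a $k$-point of $V$, which is impossible.
Thus $(W,\pi)$ is a certificate.

Now let $F$ have dimension at most $n$, let $f\in H(F)$, and let $X$ be a model with $f(X(k))\subseteq\mcO$.
If $g(f)=0$, then $f\in\pi(W_2(F))$.
Otherwise $F[Y]/(Y^\ell-g(f))$ is a product of fields.
Each factor has as a model a component of the cover $Y^\ell=g(f)$ of $X$, and this cover has no $k$-points.
So $V$ has a point over each factor, which means that $f\in\pi(W_1(F))$.
The claim now follows from Lemma \ref{lem:sound}.
\end{proof}

\section{Real Closed Residue Fields}

\noindent
The orderings of a function field need not come from $k$-rational points.
We show that a bounded number of functions suffices to recognize those that do not,
on any compact set of such orderings.

\begin{Setting}\label{set:real}~
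\begin{enumerate}
\item[\textbullet] $\kappa$ is real closed, and $k$ is ordered by $t>0$.
\item[\textbullet] $F$ is a function field of dimension at most $n$ over $k$.
\item[\textbullet] $N=2^{n+1}$, and $\gamma$ and $T$ are as in \eqref{eq:T}.
\end{enumerate}
\end{Setting}

\begin{Definition}
For an ordering $<$ of $F$ let
\[
 \mcO_<=\{a\in F \colon t^2a^{2m}<1\mbox{ for all }m\geq1\}.
\]
\end{Definition}

The set $\mcO_<$ is convex, symmetric and closed under products.
It contains $\mcO$, because the elements of $1+t\mcO$ are squares.
In particular it contains $2$, so it is closed under sums.
It does not contain $t^{-1}$.
Hence $\mcO_<$ is a convex valuation ring, and its valuation $w$ extends $v$.
We write $w(t)=1$. The following holds:
\begin{enumerate}
\item[(W1)] The residue field of $w$ is formally real, and
$w(a+a')=\min\{w(a),w(a')\}$ for $a,a'\geq0$.
\item[(W2)] If $w(a)<w(a')$, then $|a|>|a'|$.
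\item[(W3)] The convex subgroup of the value group generated by $1$ is archimedean.
\end{enumerate}
Indeed, (W1) and (W2) hold for every convex valuation ring.
If $a\neq0$ and $w(a)>0$, then $a^{-1}\notin\mcO_<$, so $t^2\geq a^{2m}$ and $mw(a)\geq1$ for some $m$.
This proves (W3). We identify the subgroup in (W3) with a subgroup of $\R$ containing $\Z$.

\begin{Definition}
The ordering $<$ is {\bf unramified} if $1$ is the least positive value of $w$,
and {\bf ramified} otherwise.
\end{Definition}

\begin{Lemma}\label{lem:ramified}
Under Setting \ref{set:real}, an ordering $<$ of $F$ is ramified in each of the following cases:
\begin{enumerate}
\item $F$ is pointless.
\item $w(f)<0$ for some $f\in H(F)$.
\item $t>0$, and $f<0$ for some positive semidefinite $f\in F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $<$ is unramified.
By Lemma \ref{lem:AKE}, $(k,v)$ is existentially closed in $(F,w)$.
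The generic point of an affine model $X$ is an $F$-point of $X$, so $X(k)\neq\emptyset$.
If moreover $f$ is regular on $X$ and $w(f)<0$, then $v(f(x))<0$ for some $x\in X(k)$.
This excludes (1) and (2).

In case (3) form the fields $F(\sqrt{-f})$ and $F(\sqrt{-tf})$ inside a real closure of $(F,<)$.
Both are pointless, since $-f$ and $-tf$ have negative values at the $k$-points of a suitable model of $F$.
By (1), the orderings induced on them are ramified.
Let $\Gamma$ be the value group of $F$.
Since the residue characteristic is zero, the value group of $F(\sqrt{a})$ is $\Gamma+\Z\cdot w(a)/2$.
If it has an element strictly between $0$ and $1$, then this element is $\delta+w(a)/2$ with $\delta\in\Gamma$,
and then $2\delta+w(a)=1$.
Thus both $w(f)$ and $w(f)+1$ lie in $1+2\Gamma$.
Hence $1\in2\Gamma$, a contradiction.
\end{proof}

\begin{Lemma}\label{lem:gamma}
Under Setting \ref{set:real}, the functions $\gamma$ and $T$ satisfy the following conditions:
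\begin{enumerate}
\item[(G1)] If $F$ is formally real and $\theta\in F$, then $\gamma(\theta)$ is defined and is a sum of squares.
\item[(G2)] For every ordering of $F$ and every $\theta\in F^\times$ we have $w(\gamma(\theta))=|2w(\theta)-1|-1$.
\item[(G3)] $T(k^N)\subseteq t^2\mcO$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(G1) is clear. By (W1), $w(\theta^4+t^2)=\min\{4w(\theta),2\}$, which gives (G2).
The same formula holds for $v$ on $k$, where $|2v(\theta)-1|\geq1$.
Hence $\gamma(k)\subseteq\mcO$, and (G3) follows.
\end{proof}

\begin{Proposition}\label{prop:compress}
Under Setting \ref{set:real}, let $\mathcal{Y}$ be a closed set of ramified orderings of $F$.
Then there is $\bth\in F^N$ such that $T(\bth)$ is defined and $T(\bth)>1$ at every ordering in $\mathcal{Y}$.
\end{Proposition}

\begin{proof}
If $\mathcal{Y}=\emptyset$, take $\bth=0$. Otherwise $F$ is formally real.

A subgroup of $\R$ that properly contains $\Z$ is dense or equals $\frac1m\Z$ with $m\geq2$,
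so it meets the interval $[\frac13,\frac12]$.
Thus for each ordering in $\mathcal{Y}$ there is $\alpha\in F$ with $\frac13\leq w(\alpha)\leq\frac12$.
By (G2), $w(\gamma(\alpha))\leq-\frac23$, so $t^2\gamma(\alpha)^4>1$ by (W2).
This inequality is an open condition on the ordering.
By compactness there are $\alpha_1,\dots,\alpha_m\in F$ such that at each ordering in $\mathcal{Y}$
we have $t^2\gamma(\alpha_i)^4>1$ for some $i$.

The number $m$ is not bounded, but $s=\gamma(\alpha_1)+\dots+\gamma(\alpha_m)$ is a sum of squares by (G1).
By Section \ref{sec:sos} we can write
\[
 s=\eta_1^2+\dots+\eta_N^2 .
\]
Let $\theta_j=t\eta_j$, and fix an ordering in $\mathcal{Y}$.
We have $w(\gamma(\alpha_i))\geq-1$ for all $i$ by (G2), and $w(\gamma(\alpha_i))\leq-\frac12$ for some $i$ by (W2).
So (W1) gives $-1\leq w(s)\leq-\frac12$, and also an index $j$ with $2w(\eta_j)=w(s)$.
Then $2w(\theta_j)-1=1+w(s)\geq0$, hence $w(\gamma(\theta_j))=w(s)$ by (G2).
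By (W1) again, $w(T(\bth))\leq2+6w(s)<0$.
Since $T(\bth)$ is a square, $T(\bth)>1$.
\end{proof}

\begin{Proposition}\label{prop:real}
Under Setting \ref{set:real}, statements (1) and (2) of Theorem \ref{thm1} hold.
\end{Proposition}

\begin{proof}
(1): Suppose that $f\in k$ and $\bth,\mathbf{z}\in k^N$ satisfy the equation.
If $f\notin\mcO$, then by (G3) the element $t^2f^4(1-T(\bth))$ is positive of negative value.
It is then greater than $1$, which contradicts the equation.
So the equation is a certificate, and by Lemma \ref{lem:sound} it has a solution over $F$ only if $f\in H(F)$.

Conversely, let $f\in H(F)$, and let $\mathcal{Y}$ be the closed set of orderings at which $t^2f^4\geq1$.
At these orderings $w(f)<0$, so they are ramified by Lemma \ref{lem:ramified}(2).
Choose $\bth$ as in Proposition \ref{prop:compress}.
Then $t^2f^4(1-T(\bth))<1$ at every ordering of $F$.
On $\mathcal{Y}$ this holds because $T(\bth)>1$,
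and outside $\mathcal{Y}$ because $t^2f^4<1$ and $T(\bth)\geq0$.
By Section \ref{sec:sos}, $1-t^2f^4(1-T(\bth))$ is a sum of $N$ squares.

(2): By (G3), $1-T$ is positive on $k^N$.
So a function of the given form is nonnegative at the $k$-points of any model on which all terms are regular.

Conversely, let $f$ be positive semidefinite, and let $\mathcal{Y}$ be the closed set of orderings
at which $t>0$ and $f<0$.
They are ramified by Lemma \ref{lem:ramified}(3).
Choose $\bth$ as in Proposition \ref{prop:compress}.
An ordering at which $t$ and $1-T(\bth)$ are nonnegative does not belong to $\mathcal{Y}$, so $f$ is nonnegative there.
Hence $f$ lies in the preordering generated by $t$ and $1-T(\bth)$.
By Section \ref{sec:sos}, each of the four coefficients is a sum of $N$ squares.
\end{proof}

This proves Theorem \ref{thm1}. The dependence on $n$ cannot be removed:

\begin{Proposition}\label{prop:alln}
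If $\kappa$ is real closed, then no certificate satisfies $\pi(W(F))=H(F)$ for all function fields $F$ over $k$.
\end{Proposition}

\begin{proof}
Otherwise $V=\pi^{-1}(t^{-1})$ has no $k$-point but has a point over every pointless function field.
For $m\geq1$ let $F_m$ be the function field over $k$ of the quadric $1+x_1^2+\dots+x_{2^m}^2=0$.
It is pointless.
Its Gauss valuation has value group $\Z$, and its residue field is the function field of the same quadric over $\kappa$.
In that field $-1$ is not a sum of fewer than $2^m$ squares, \cite[Chapter XI]{Lam}.
Hence a nonprincipal ultraproduct $L$ of the valued fields $F_m$ satisfies the assumptions of Lemma \ref{lem:AKE}.
Since $V(L)\neq\emptyset$, we get $V(k)\neq\emptyset$, a contradiction.
\end{proof}

\section{Finite Residue Fields}

\noindent
We now show that over the function field of a pointless curve,
the parameters $\theta_1,\theta_2$ can be chosen so that the conic \eqref{eq:conic} is solvable everywhere locally.
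As in \cite[Section 5]{Fehm}, the equation is built so that in each localization
one of several terms supplies a simple zero, and a local-global principle does the rest.
The fraction in \eqref{eq:u} is the one that appears in Kochen's operator \cite{Kochen}.

\begin{Setting}\label{set:finite}~
\begin{enumerate}
\item[\textbullet] $\kappa=\F_q$, and $\wp$, $u$ and $V_q$ are as in \eqref{eq:u} and \eqref{eq:conic}.
\item[\textbullet] $F$ is a pointless function field of dimension one over $k$.
\item[\textbullet] $\mcC$ is a regular integral flat projective $\mcO$-scheme with function field $F$,
and $\mcC_0$ is its special fibre.
\item[\textbullet] $\mathcal{S}$ is the set of valuations $w$ on $F$, of any rank,
that are nonnegative on $\mcO$ and satisfy $w(t)>0$.
\end{enumerate}
\end{Setting}

\begin{Lemma}\label{lem:u}
The function $u$ satisfies the following conditions:
\begin{enumerate}
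\item[(U1)] $u$ is defined on all of $k$, and $u(k)\subseteq t^2\mcO$.
\item[(U2)] If $w\in\mathcal{S}$ and $\theta\in F$ satisfy $\wp(\theta)^2\neq1$, $w(\theta)\geq0$ and
$2w(\wp(\theta))\leq w(t)$, then $w(u(\theta))<0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(U1): For $\theta\in k$ we have $v(\wp(\theta))>0$ if $\theta\in\mcO$, and $v(\wp(\theta))<0$ otherwise.
In both cases $\wp(\theta)/(\wp(\theta)^2-1)\in t\mcO$.

(U2): Since $w(\wp(\theta)^2-1)\geq0$, we get $2w(u(\theta))\leq10w(\wp(\theta))-6w(t)\leq-w(t)$.
\end{proof}

\begin{Lemma}\label{lem:nopoint}
$V_q(k)=\emptyset$.
\end{Lemma}

\begin{proof}
Let $y_0,y_1,y_2\in\mcO$, not all in $t\mcO$.
The form $Y_0^2+aY_0Y_1+bY_1^2$ is anisotropic over $\F_q$,
so $y_0^2+ay_0y_1+by_1^2+ty_2^2$ has value $0$ or $1$.
By (U1), the remaining term in \eqref{eq:conic} lies in $t^2\mcO$.
\end{proof}

\begin{Lemma}\label{lem:two}
Under Setting \ref{set:finite}, there are $\theta_1,\theta_2\in F$ with $\wp(\theta_i)^2\neq1$
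such that every $w\in\mathcal{S}$ satisfies $w(u(\theta_1))<0$ or $w(u(\theta_2))<0$.
\end{Lemma}

\begin{proof}
Let $\Sigma_0$ be the finite set of points of $\mcC_0$ with residue field $\F_q$.
For $P\in\Sigma_0$ we have
\begin{equation}\label{eq:msquare}
 t\in\mfm_P^2 ,
\end{equation}
where $\mfm_P$ is the maximal ideal of the two-dimensional regular local ring $\mcO_{\mcC,P}$.
Indeed, otherwise $\mcC$ is smooth over $\mcO$ at $P$.
Then $P$ lifts to a smooth $k$-point of the generic fibre, and $F$ is not pointless.

On each irreducible component of $\mcC_0$ choose a closed point outside $\Sigma_0$,
and let $\Sigma_1$ be the set of these points.
Every finite subset of $\mcC$ lies in an affine open set.
So by the Chinese remainder theorem there is $\theta_1\in F$, regular at $\Sigma_0\cup\Sigma_1$, such that
\begin{enumerate}
\item[(a)] $\theta_1\in\mfm_P\smallsetminus\mfm_P^2$ for $P\in\Sigma_0$, and
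\item[(b)] the residue of $\theta_1$ at $P$ is not in $\F_q$ for $P\in\Sigma_1$.
\end{enumerate}
The points of $\mcC_0$ at which $\theta_1$ is regular and $\wp(\theta_1)$ is a unit form an open subset of $\mcC_0$.
By (b) it is dense, so its complement $\Sigma$ is a finite set of closed points.
By (a), $\Sigma_0\subseteq\Sigma$.
In the same way we find $\theta_2\in F$, regular at $\Sigma$, such that
\begin{enumerate}
\item[(c)] $\theta_1$ and $\theta_2$ generate $\mfm_P$ for $P\in\Sigma_0$, and
\item[(d)] the residue of $\theta_2$ at $P$ is not in $\F_q$ for $P\in\Sigma\smallsetminus\Sigma_0$.
\end{enumerate}
Adding elements of $t^2\mcO$ to $\theta_1$ and $\theta_2$ changes neither $\Sigma$ nor (a)--(d).
Since $\wp(\theta)^2=1$ has only finitely many solutions in $F$, we may assume that $\wp(\theta_i)^2\neq1$.

Let $w\in\mathcal{S}$. Since $\mcC$ is proper over $\mcO$, the valuation $w$ has a center $P\in\mcC_0$.
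If $P\notin\Sigma_0$, then for some $i$ the function $\theta_i$ is regular at $P$ and $\wp(\theta_i)$ is a unit at $P$.
Thus $w(\theta_i)\geq0$ and $w(\wp(\theta_i))=0$.
If $P\in\Sigma_0$, choose $i$ with $w(\theta_i)$ minimal.
Then $w(\wp(\theta_i))=w(\theta_i)>0$, and $2w(\theta_i)\leq w(t)$ by \eqref{eq:msquare} and (c).
In both cases (U2) applies.
\end{proof}

\begin{Proposition}\label{prop:curve}
Under Setting \ref{set:finite}, $V_q(F)\neq\emptyset$.
\end{Proposition}

\begin{proof}
Let $\theta_1,\theta_2$ be as in Lemma \ref{lem:two}, and let $Q$ be the conic over $F$ defined by \eqref{eq:conic}.

We claim that $Q$ has a smooth point over every Henselian extension $(L,w)$ of $F$ with $w|_F\in\mathcal{S}$.
Choose $i$ with $w(u(\theta_i))<0$.
In \eqref{eq:conic} put $Y_0=1$ and $Y_{3-i}=0$, and divide by $u(\theta_i)$.
The result is
\[
 Y_i+u(\theta_i)^{-1}h(Y_i)=0\quad\mbox{with }h\in\mcO[Y_i].
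\]
This equation reduces to $Y_i=0$, so it has a simple zero in $L$ by Hensel's lemma.

Let $D$ be a prime divisor of $\mcC$.
If $D\subseteq\mcC_0$, then the claim applies to $\hat{F}_D$ with its discrete valuation.
Otherwise the residue field of $\hat{F}_D$ is a finite extension of $k$.
The composite of the discrete valuation of $\hat{F}_D$ with the valuation of this local field is Henselian,
and its restriction to $F$ lies in $\mathcal{S}$.
So in both cases $Q$ has a smooth point over $\hat{F}_D$.

If $Q$ is smooth, then $Q(F)\neq\emptyset$ by Lemma \ref{lem:LGP}.
If not, then $Q$ is geometrically a union of two lines, and these are distinct because $Q$ has smooth points.
Their intersection point is the radical of the polar form of \eqref{eq:conic}, in every characteristic.
Hence it is $F$-rational.
\end{proof}

\begin{Corollary}\label{cor:finite}
If $L\neq k$ is a finite extension of $k=\F_q((t))$, then $V_q(L)\neq\emptyset$.
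\end{Corollary}

\begin{proof}
The function field $L(x)$ is pointless, so $V_q(L(x))\neq\emptyset$ by Proposition \ref{prop:curve}.
Since $L$ is infinite, we can specialize $x$ to an element of $L$.
\end{proof}

Lemma \ref{lem:nopoint}, Proposition \ref{prop:curve} and Corollary \ref{cor:finite}
show that $V_q$ satisfies condition (2) of Proposition \ref{prop:equiv} for $n=1$.
This proves Theorem \ref{thm2}.

\section{Algebraically Closed Residue Fields}

\noindent
For the rest of this work, $\kappa$ is algebraically closed of characteristic zero.
We show that a generic hyperelliptic curve of large genus cannot map to a given variety without rational points.
That sufficiently general curves lift only where rationally connected varieties force them to
is a principle of Graber, Harris, Mazur and Starr \cite{GHMS},
which Koll\'ar \cite{Kollar08} applied to diophantine sets.
We need a version that keeps track of the ground field,
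and we derive it from a normal bundle estimate of the kind used by Arbarello and Cornalba \cite{AC}.

\begin{Lemma}\label{lem:moduli}
Work over an uncountable algebraically closed field of characteristic zero.
Let $Z_0$ be a smooth projective variety that is not uniruled.
Let $\mcX\to B$ be a smooth projective family of curves of genus $g\geq2$ over a variety $B$,
whose image in the moduli space of curves has dimension at least $2g-1$.
If there is a dominant morphism $\Phi\colon\mcX\to Z_0$ that is nonconstant on the fibres, then $\dim Z_0>g$.
\end{Lemma}

\begin{proof}
Let $m=\dim Z_0$. We shrink $B$ whenever necessary, and in particular assume that it is smooth.
For $b\in B$ let $\varphi_b\colon C_b\to Z_0$ be the restriction of $\Phi$ to the fibre,
and let $\Gamma_b$ be its reduced image.

Since $Z_0$ is not uniruled, $\Gamma_b$ is not rational for very general $b$.
By the Hurwitz formula, the curves of genus $g$ that are covers of degree $d\geq2$ of a curve of genus $g'$
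depend on at most
\[
 3g'-3+(2g-2)-d(2g'-2)<2g-2
\]
moduli if $g'\geq2$, and on at most $2g-2$ moduli if $g'=1$.
Hence $\varphi_b$ is birational onto $\Gamma_b$ for very general $b$, and so for general $b$.
We may assume that the $\Gamma_b$ form a flat family.
Since $C_b$ is the normalization of $\Gamma_b$,
the image of $B$ in the Hilbert scheme of $Z_0$ has dimension at least $2g-1$.

Fix a general $b$ and omit it from the notation.
Let $\mathcal{N}$ be the cokernel of $T_C\to\varphi^*T_{Z_0}$ modulo torsion.
This is a vector bundle of rank $m-1$ on $C$, and by (R3)
\begin{equation}\label{eq:degN}
 \deg\mathcal{N}\leq2g-2-K_{Z_0}\cdot\varphi_*C\leq2g-2 .
\end{equation}
Lifting tangent vectors of $B$ locally to $\mcX$ and applying $d\Phi$ defines a linear map
\[
 \rho\colon T_bB\to H^0(C,\mathcal{N}).
\]
Since $\Phi$ is dominant, the image of $\rho$ generates $\mathcal{N}$ at the generic point of $C$.

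The tangent space of the Hilbert scheme at $\Gamma$ is the space of sections of the sheaf
$\mathcal{H}om(I_\Gamma/I_\Gamma^2,\mcO_\Gamma)$.
This sheaf is torsion free, and at the generic point of $\Gamma$ it coincides with $\mathcal{N}$.
There the differential of the map from $B$ to the Hilbert scheme coincides with $\rho$.
So these two linear maps have the same kernel, and by generic smoothness
\begin{equation}\label{eq:lower}
 h^0(C,\mathcal{N})\geq2g-1 .
\end{equation}

On the other hand, $\mathcal{N}$ has a filtration whose quotients are line bundles $L_1,\dots,L_{m-1}$ of nonnegative degree.
To see this, take the saturation of a nonzero section
and repeat with the quotient, which is again generically generated by global sections.
By \eqref{eq:degN}, each $L_i$ has degree at most $2g-2$,
so $h^0(L_i)\leq\frac12\deg L_i+1$ by Clifford's theorem.
Summing up, $h^0(C,\mathcal{N})\leq(g-1)+(m-1)$.
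Together with \eqref{eq:lower} this gives $m\geq g+1$.
\end{proof}

\begin{Proposition}\label{prop:generic}
Let $k_0$ be a subfield of $k$ that is algebraically closed in $k$,
and let $V$ be a $k_0$-scheme of finite type with $V(k)=\emptyset$.
Let $g\geq\max\{2,\dim V\}$, and let $P\in k[x]$ be a polynomial of degree $2g+2$
whose coefficients are algebraically independent over $k_0$.
Then $V$ has no point over $F=k(x)(\sqrt{P})$.
\end{Proposition}

\begin{proof}
Suppose that $V(F)\neq\emptyset$, and let $E\subseteq F$ be the residue field of the corresponding point of $V$.
The field $k_0$ is algebraically closed in $k$, and $k$ is algebraically closed in $F$.
So $E$ is the function field of a geometrically integral $k_0$-variety of dimension at most $\dim V$.
Let $Z\to Z_0$ be as in (R1) with $k_0(Z)=E$, and let $E_0=k_0(Z_0)\subseteq E$.
Some dense open subset $Z'$ of $Z$ maps to $V$.

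First assume that $E_0\subseteq k$.
The base change to $k$ of the generic fibre of $Z\to Z_0$ is a smooth projective rationally connected $k$-variety.
By (R2) it has a $k$-point, so its $k$-points are Zariski dense.
One of them lies over $Z'$, and this contradicts $V(k)=\emptyset$.

Now assume that $E_0\not\subseteq k$.
Let $X$ be the smooth projective model of $F$, a hyperelliptic curve of genus $g$.
The inclusion $E_0\subseteq F$ defines a nonconstant $k$-morphism $X\to(Z_0)_k$
that sends the generic point of $X$ to a point over the generic point of $Z_0$.
Both $X$ and this morphism are defined over a finitely generated $k_0$-subalgebra of $k$
that contains the coefficients of $P$. Its spectrum $B$ is geometrically integral over $k_0$.
After shrinking $B$ we obtain a smooth projective family $\mcX\to B$ and a dominant morphism $\mcX\to Z_0$
that is nonconstant on the fibres.
Since the coefficients of $P$ are algebraically independent over $k_0$,
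the variety $B$ dominates the moduli space of hyperelliptic curves of genus $g$, which has dimension $2g-1$.
Lemma \ref{lem:moduli}, applied over an uncountable algebraically closed extension of $k_0$, gives $\dim Z_0>g$.
But $\dim Z_0\leq\dim V\leq g$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We may enlarge the countable field $k_0$ so that it contains $t$ and is algebraically closed in $k$.
Since $\mcO$ is uncountable, there are $r_0,\dots,r_{4j}\in\mcO$ that are algebraically independent over $k_0$.
Let
\[
 R=\sum_{i=0}^{4j}r_ix^i,\qquad S=(x^2-t)^j,\qquad f=\frac{t^{2j}R}{S^2}.
\]
If $c\in\mcO$, then $v(c^2-t)\leq1$, so $v(S(c)^2)\leq2j$ and $f(c)\in\mcO$.
If $c\in k\smallsetminus\mcO$, then $v(S(c)^2)=4jv(c)\leq v(R(c))$, so again $f(c)\in\mcO$.
Thus $f$ is integral definite, and its degree is at most $4j$.

Let $(W,\pi)$ be a certificate defined over $k_0$ with $\dim W<2j$.
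Let $V\subseteq W\times\A^1$ be the double cover of $W$ given by
\[
 Y^2=t+t^2\pi .
\]
At each $k$-point of $W$ the right hand side has value $1$, so $V(k)=\emptyset$.

The polynomial $P=tS^2+t^{2j+2}R$ has degree $2g+2$ with $g=2j-1\geq\max\{2,\dim V\}$,
and its coefficients are algebraically independent over $k_0$.
In $F=k(x)(\sqrt{P})$ we have
\[
 \bigl(\sqrt{P}/S\bigr)^2=t+t^2f .
\]
So if $f\in\pi(W(k(x)))$, then $V(F)\neq\emptyset$, which contradicts Proposition \ref{prop:generic}.
\end{proof}

This also proves Corollary \ref{cor1}.

\end{document}
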